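\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}
\allowdisplaybreaks[4]

\begin{document}
\title{\textbf{Finite mass solutions and the Bol inequality for higher order critical Choquard and Liouville equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical Choquard equation
\[
(-\Delta)^{\frac n2}u=\Big(\frac1{|x|^{\mu}}*e^{\frac{2n-\mu}{2}u}\Big)e^{\frac{2n-\mu}{2}u}\quad\text{in }\R^n,
\]
where $n\ge3$ and $0\le\mu<n$. The case $\mu=0$ is the constant $Q$-curvature equation. A solution of finite mass is a logarithmic potential minus a polynomial which is bounded from below and has degree at most $n-1$. We prove the converse: every such polynomial occurs, whether or not it tends to infinity. For convex polynomials we find the exact range of the total curvature.

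We also prove that the spherical solutions have the least volume among all normal subsolutions. For $\mu=0$ this settles the higher order Bol inequality proposed by Li and Wei: a normal metric on $\R^n$ with $Q\le(n-1)!$ has volume at least $|S^n|$, with equality only for the round metric. We assume no symmetry and no lower bound on $Q$.
\end{abstract}

\section{Introduction}

This paper deals with solutions and subsolutions of the Choquard equation
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u=f_u\quad\text{in }\R^n,\qquad
f_u(x):=e^{\lam u(x)}\int_{\R^n}\frac{e^{\lam u(y)}}{|x-y|^\mu}\,dy,
\end{equation}
where $n\ge3$, $0\le\mu<n$ and $\lam=\frac{2n-\mu}2$. Solutions are of class $C^n$. For odd $n$, we require that $(1+|x|)^{-n-1}(-\Delta)^{\frac{n-1}2}u$ be integrable, and we apply the remaining factor $(-\Delta)^{\frac12}$ in the sense of distributions. A solution has \emph{finite mass} if
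\begin{equation}\label{B}
\int_{\R^n}e^{\lam u}dx<\infty,\qquad \alpha:=\frac1{\beta_n}\int_{\R^n}f_u\,dx<\infty,\tag{B}
\end{equation}
where $\beta_n=\frac12(n-1)!\,|S^n|$. We call $\alpha$ the \emph{total curvature}.

The name comes from conformal geometry. The $Q$-curvature of $g=e^{2u}|dx|^2$ is given by $(-\Delta)^{\frac n2}u=Q_ge^{nu}$. If $\mu=0$, adding a constant to $u$ turns \eqref{eq} into the Liouville equation
\begin{equation}\label{liou}
(-\Delta)^{\frac n2}u=(n-1)!\,e^{nu},
\end{equation}
and then $\alpha=2\operatorname{Vol}(g)/|S^n|$. For a finite signed measure $\tau$, put
\[
\cL\tau(x)=\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,d\tau(y),
\]
so that $(-\Delta)^{\frac n2}\cL\tau=\beta_n\tau$. The function $u$ and the metric $g$ are called \emph{normal} if $u=\cL\tau+C$ for some such $\tau$.

For $0<\mu<n$, Huang and Niu \cite{HN} showed that a finite mass solution with $u=o(|x|^2)$ at infinity is normal and has $\alpha=2$. By moving spheres they deduced that it is \emph{spherical}:
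\begin{equation}\label{sph}
u(x)=\ln\frac{C(\eps)}{|x-x_0|^2+\eps^2}.
\end{equation}
Related classification results are due to Guo and Peng \cite{GP} and Gluck \cite{Gl}. The linearization at \eqref{sph} in $\R^4$ is studied in \cite{CD}. For \eqref{liou}, the classification goes back to Chen and Li \cite{CL} in the plane, and to Lin \cite{Lin}, Wei and Xu \cite{WX} and Xu \cite{Xu} in higher dimensions. These theorems lead to two questions.

The first is what happens without the growth condition. A finite volume solution of \eqref{liou} is a logarithmic potential minus a polynomial $P$ which is bounded from below \cite{Lin,Ma,JMMX,Hy3}. Solutions with nonconstant $P$ were found by Chang and Chen \cite{CC}. Wei and Ye \cite{WY}, Hyder and Martinazzi \cite{HM} and Hyder \cite{Hy1} prescribed both $P$ and $\alpha\in(0,2)$, under hypotheses which force $P\to+\infty$ at infinity; see also \cite{HYZ} for later existence results. A polynomial which is bounded from below may, however, have unbounded valleys, like $x_1^2x_2^2$, or fail to attain its infimum, like $x_1^2+(x_1x_2-1)^2$. To our knowledge, it was not known which polynomials occur.

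The second question is whether the spherical solutions remain extremal when the equation becomes an inequality. In the plane, $-\Delta u\le e^{2u}$ implies $\int e^{2u}\ge4\pi$. This is the global form of Bol's inequality \cite{Ba}, and it is proved as Ding's lemma is in \cite{CL}. Li and Wei \cite{LW} proposed the analogue for normal metrics on $\R^n$ with $Q_g\le(n-1)!$, and proved it under additional hypotheses such as radial symmetry. Ghosh and Hyder \cite{GH} treated radial metrics with a conical point.

We answer both questions for all $n\ge3$ and $0\le\mu<n$. The starting point is a representation formula, which is proved as in the case $\mu=0$.

\begin{thm}\label{t1}
Let $u$ be a solution of \eqref{eq} satisfying \eqref{B}. Then
\[
u=\cL(\beta_n^{-1}f_u\,dx)-P,
\]
where $P$ is a polynomial of degree at most $n-1$ which is bounded from below.
\end{thm}

We call $P$, taken modulo constants, the \emph{polynomial part} of $u$. For any polynomial $P$ which is bounded from below, define
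\[
k(P)=\inf\Big\{k\ge0:\ \sup_{z\in\R^n,\,R\ge1}R^{-k}\int_{B_R(z)}e^{-\lam P}dx<\infty\Big\}
\]
and
\[
\alpha_*(P)=\frac{\max\{k(P),\,2k(P)-\mu\}}{\lam},\qquad L_P=\{e\in\R^n:\ \partial_eP\equiv0\}.
\]
Our first main result is the converse of Theorem \ref{t1}.

\begin{thm}\label{t2}
A polynomial is the polynomial part of a finite mass solution of \eqref{eq} if and only if it is bounded from below and has degree at most $n-1$.

More precisely, let $P$ be such a polynomial and assume that it is not constant. Then $k(P)\le n-1$, so that $\alpha_*(P)<2$. For every $\alpha\in(\alpha_*(P),2)$ there is a smooth finite mass solution with polynomial part $P$ and total curvature $\alpha$.
\end{thm}

Both ends of this interval are sharp for convex polynomials.

\begin{thm}\label{t3}
$(a)$ Let $P$ be a nonconstant convex polynomial of degree at most $n-1$ which is bounded from below. Then $k(P)=\dim L_P$. A finite mass solution with polynomial part $P$ and total curvature $\alpha$ exists if and only if $\alpha_*(P)<\alpha<2$.

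$(b)$ The total curvatures of all finite mass solutions form the interval $(0,2]$ if $n=3,4$, and the interval $(0,\infty)$ if $n\ge5$.
\end{thm}

For $\mu=0$, part $(b)$ is known \cite{Lin,CC,JMMX,Hy2}.

Our second main result is a volume comparison theorem. Let $V_\mu$ be the common value of $\int e^{nu}dx$ for the spherical solutions of \eqref{eq}.

\begin{thm}\label{t4}
Let $u=\cL\tau+C$ for a finite signed measure $\tau$, and assume that $V:=\int_{\R^n}e^{nu}dx<\infty$. Suppose that
\begin{equation}\label{sub}
\tau\le\beta_n^{-1}f_u\,dx+\omega
\end{equation}
for a finite measure $\omega\ge0$. Then
\begin{equation}\label{bol}
\Big(\frac V{V_\mu}\Big)^{\frac{2n-\mu}n}+\omega(\R^n)\ge1.
\end{equation}
If equality holds in \eqref{bol}, then it holds in \eqref{sub}. In that case either $\omega=0$ and $u$ is spherical, or $\omega$ is a point mass and $u$ is radial about this point.
\end{thm}

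The case $\mu=0$ gives the inequality of Li and Wei with no additional hypothesis.

\begin{thm}\label{t5}
Let $g=e^{2u}|dx|^2$ be a normal metric on $\R^n$ with $Q_ge^{nu}\in L^1(\R^n)$. Then for every $K>0$,
\begin{equation}\label{bolQ}
\frac{K\operatorname{Vol}(g)}{|S^n|}+\frac1{\beta_n}\int_{\R^n}\big(Q_g-(n-1)!\,K\big)_+e^{nu}dx\ge1.
\end{equation}
In particular, $Q_g\le(n-1)!$ implies $\operatorname{Vol}(g)\ge|S^n|$, with equality if and only if $u=\ln\frac{2\eps}{|x-x_0|^2+\eps^2}$ for some $\eps>0$ and $x_0\in\R^n$.
\end{thm}

\begin{rem}
Normality cannot be dropped, since Theorem \ref{t3} gives solutions of \eqref{liou} with arbitrarily small volume. For $\mu=0$, inequality \eqref{bol} is sharp for every value of $\omega(\R^n)$ in $(0,1)$ as well. Equality holds for the radial normal solutions with a conical point constructed in \cite{HMM}.
\end{rem}

\begin{rem}
For nonconvex $P$ we do not determine the whole set of admissible $\alpha$. We also do not count the solutions with given $P$ and $\alpha$. For $n\ge5$ there can be more than one, see Remark \ref{r3}.
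\end{rem}

Theorem \ref{t2} is proved by minimizing a free energy, in the spirit of Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP} and Kiessling \cite{Ki}. The lower bound comes from a uniform integrability condition, much as in Berman's treatment of Tian's $\alpha$-invariant \cite{Be}. The Choquard term is handled by working with measures on $\R^n\times\R^n$. The main difficulty is that $P$ need not confine the mass. However, a valley of a polynomial becomes infinitely thin as it moves away from $L_P$, so that escaping along it costs entropy. We express this by writing the free energy as a sum of three lower semicontinuous terms, each bounded from below.

Theorem \ref{t4} is proved by symmetrization. For second order equations, the idea of combining the isoperimetric inequality with the Pohozaev identity is due to Lions \cite{Lio}, see also \cite{CK}. The comparison argument is modelled on Talenti \cite{Ta}. The equation of order $n$ has no maximum principle, and the defect in \eqref{sub} contributes a term of no definite sign to the Pohozaev identity. We therefore symmetrize the second order relation $-\Delta u=(n-2)|x|^{-2}*\tau$. Its kernel is positive, so the defect can be discarded first. The Pohozaev identity is applied only to the symmetrized function.

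Section 2 contains the proof of Theorem \ref{t1}, a regularity lemma, Pohozaev identities and some facts on polynomials. Theorems \ref{t2} and \ref{t3} are proved in Section 3, and Theorems \ref{t4} and \ref{t5} in Section 4.

\section{Preliminaries}

For a finite signed measure $\tau$, the function $\cL\tau$ is locally integrable, and
\begin{equation}\label{der}
\nabla\cL\tau(x)=-\int\frac{x-y}{|x-y|^2}\,d\tau(y),\qquad -\Delta\cL\tau=(n-2)\,|x|^{-2}*\tau
\end{equation}
in the sense of distributions. Since $|x-y|\le(1+|x|)(1+|y|)$, we have
\begin{equation}\label{low}
\cL\tau(x)\ge-\tau(\R^n)\ln(1+|x|)\qquad\text{if }\tau\ge0.
\end{equation}
For odd $n$, the function $(-\Delta)^{\frac{n-1}2}\cL\tau$ is a multiple of $|x|^{1-n}*\tau$, which is integrable against $(1+|x|)^{-n-1}$. For every $n$, polynomials of degree at most $n-1$ are annihilated by $(-\Delta)^{\frac n2}$.

\begin{proof}[Proof of Theorem \ref{t1}]
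We follow \cite{Ma,Hy3}. Let $h=u-\cL(\beta_n^{-1}f_udx)$ and $p=[\frac{n+1}2]\ge2$. Then $\Delta^ph=0$. This is clear for even $n$. For odd $n$, the function $\Delta^{p-1}h$ is $\frac12$-harmonic in $\R^n$, and such functions are constant \cite{Fa}.

By \eqref{low}, $h_+\le\lam^{-1}e^{\lam u}+\alpha\ln(1+|x|)$. Hence the mean of $h_+$ over $B_R$ is $O(\ln R)$. By Pizzetti's formula, the mean of $h$ over $B_R$ is a polynomial in $R$ of degree at most $2p-2$. So the mean of $|h|$ is $O(R^{2p-2})$, and interior estimates give $D^{2p-1}h\equiv0$. Thus $P=-h$ is a polynomial of degree at most $2p-2\le n-1$.

Using \eqref{low} and \eqref{B} again, we get
\begin{equation}\label{int}
\int_{\R^n}e^{-\lam P}(1+|x|)^{-\lam\alpha}dx<\infty.
\end{equation}
The function $R\mapsto\min_{|x|\le R}P$ is semialgebraic. If it is not bounded from below, then it is at most $-cR^\delta$ for large $R$, with $c,\delta>0$ \cite[Appendix A.2]{Ho}. In that case $P\le C-cR^\delta$ on a ball of radius $R^{-n}$ contained in $B_{R+1}$. This contradicts \eqref{int} as $R\to\infty$.
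\end{proof}

In the next two lemmas, $\nu$ is an absolutely continuous probability measure, $\alpha>0$, $P$ is a polynomial which is bounded from below, and
\begin{equation}\label{ie}
u=\alpha\cL\nu-P,\qquad f_u\,dx=\alpha\beta_n\,d\nu.
\end{equation}
Every finite mass solution has this form, by Theorem \ref{t1}. We write $\rho=e^{\lam u}$ and $dm=e^{-\lam P}dx$. Note that $dm\le C\,dx$.

\begin{lemma}\label{reg}
If \eqref{ie} holds, then $u\in C^\infty(\R^n)$. If moreover $\deg P\le n-1$ and $\lam\alpha>k(P)$, then $u$ is a finite mass solution of \eqref{eq}.
\end{lemma}

\begin{proof}
Write $\cL\nu=v_1+v_2$, where
\[
v_1(x)=\int\ln^+\frac1{|x-y|}\,d\nu(y),\qquad v_2(x)=\int\ln\frac{1+|y|}{\max\{1,|x-y|\}}\,d\nu(y).
\]
The integrand of $v_2$ is at most $\ln(2+|x|)$ in absolute value. So $v_2$ is locally bounded, and $v_2(x)/\ln|x|\to-1$ at infinity by dominated convergence.

We estimate $v_1$ as Brezis and Merle \cite{BM} do. Given $q>0$, choose $\delta\in(0,1)$ such that $\nu(B_{2\delta}(z))\le1/q$ for all $z$. For $x\in B_\delta(z)$, Jensen's inequality gives
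\[
e^{qv_1(x)}\le\delta^{-q}\Big(1+q\int_{B_{2\delta}(z)}\frac{d\nu(y)}{|x-y|}\Big).
\]
Therefore
\begin{equation}\label{bm}
\sup_z\int_{B_1(z)}e^{qv_1}dx<\infty\qquad\text{for every }q>0.
\end{equation}

Thus $\rho\in L^q_{loc}$ for all finite $q$. Also $\int\rho\,(1+|y|)^{-\mu}dy<\infty$, because $f_u$ is finite almost everywhere. Hence $|x|^{-\mu}*\rho$ is locally bounded, $f_u\in L^q_{loc}$ for all finite $q$, and $u\in C^1$ by \eqref{der}. Suppose that $u\in C^j$. Splitting $\rho$ with a cutoff function, we see that $|x|^{-\mu}*\rho\in C^j$, so $f_u\in C^j$. Splitting $f_u$ in the same way in \eqref{der}, we get $u\in C^{j+1}$. So $u$ is smooth, and it solves \eqref{eq} if $\deg P\le n-1$.

Finally, let $k(P)<k<\lam\alpha$. For $\eps>0$, $q>1$ and $R\ge1$, H\"older's inequality and \eqref{bm} give
\[
\int_{B_{2R}\setminus B_R}\rho\,dx\le CR^{\eps-\lam\alpha}\int_{B_{2R}}e^{\lam\alpha v_1}dm\le CR^{\eps-\lam\alpha+\frac nq+k(1-\frac1q)}.
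\]
The exponent is negative for small $\eps$ and large $q$. Summing over dyadic $R$, we obtain $\rho\in L^1(\R^n)$.
\end{proof}

\begin{lemma}\label{poh}
Assume \eqref{ie}, and define the probability measure
\[
d\pi=(\alpha\beta_n)^{-1}|x-y|^{-\mu}\rho(x)\rho(y)\,dxdy.
\]
Let $A$ be an orthogonal projection of rank $j$, and let $x_0$ be a point such that $A(x-x_0)\cdot\nabla P(x)\ge0$ for all $x$. Put $q_A=|A(x-y)|^2/|x-y|^2$. Then
\begin{equation}\label{pohid}
2\lam\int A(x-x_0)\cdot\nabla P\,d\nu+\lam\alpha\iint q_A\,d\nu d\nu+\mu\int q_A\,d\pi=2j.
\end{equation}
In particular, $\alpha=2$ if $P$ is constant.
\end{lemma}

\begin{proof}
Let $X\in C_c^1(\R^n,\R^n)$ and $q_X=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. Put $K_\eps(x)=(|x|^2+\eps)^{-\mu/2}$. Integrating by parts and then symmetrizing in $x$ and $y$, we find
\[
\int\operatorname{div}(\rho X)\,K_\eps*\rho\,dx=\frac\mu2\iint\frac{|x-y|^2}{|x-y|^2+\eps}\,q_X\,K_\eps(x-y)\rho(x)\rho(y)\,dxdy.
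\]
Since $q_X$ is bounded, letting $\eps\to0$ gives
\[
\int(\operatorname{div}X+\lam X\cdot\nabla u)\,d\nu=\frac\mu2\int q_X\,d\pi.
\]
On the other hand, \eqref{der} and \eqref{ie} give
\[
\int X\cdot\nabla u\,d\nu=-\int X\cdot\nabla P\,d\nu-\frac\alpha2\iint q_X\,d\nu d\nu.
\]
Take $X=\eta(|x|/R)A(x-x_0)$, where $\eta$ is a nonincreasing cutoff function equal to $1$ near $0$. These fields are uniformly Lipschitz for $R\ge1$. We let $R\to\infty$, using monotone convergence for the term with $\nabla P$ and dominated convergence for the others. This proves \eqref{pohid}. For constant $P$ and $A=I$, it reads $\lam\alpha+\mu=2n$.
\end{proof}

The last lemma of this section describes the valleys of $P$.

\begin{lemma}\label{poly}
Let $P$ be a nonconstant polynomial which is bounded from below. Then

$(a)$ $k(P)\le n-1$;

$(b)$ $e^{-\lam P(z+\cdot)}\to0$ in $L^1_{loc}(\R^n)$ as $\dist(z,L_P)\to\infty$;

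$(c)$ if $P$ is convex, then $P$ attains its minimum and $k(P)=\dim L_P$.
\end{lemma}

\begin{proof}
We may assume that $P\ge0$. Write $P=P_0+\dots+P_d$, where $P_i$ is homogeneous of degree $i$ and $P_d\not\equiv0$.

$(a)$ Choose a unit vector $e$ with $c=P_d(e)\ne0$. On each line parallel to $e$, $P$ has the form $c\prod_{i=1}^d(t-t_i)$ with complex $t_i$. So the set $\{P\le s\}$ meets the line in a set of length at most $2d(s/|c|)^{1/d}$. Hence the integrals of $e^{-\lam P}$ over these lines are uniformly bounded, and $m(B_R(z))\le CR^{n-1}$.

$(b)$ Fix a norm on the polynomials of degree at most $d$. We claim that $\|P(z+\cdot)\|\to\infty$ as $\dist(z,L_P)\to\infty$. This fact is classical \cite[Section 10.2]{Ho}, and we recall the proof.

Suppose that the sequence $P(z_j+\cdot)$ is bounded. Its homogeneous part of degree $i-1$ is
\[
P_{i-1}+\partial_{z_j}P_i+\sum_{l>i}\frac{\partial_{z_j}^{\,l-i+1}P_l}{(l-i+1)!}.
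\]
If $\partial_{z_j}P_l$ is bounded, then $z_j$ is bounded modulo $L_{P_l}$, so $\partial_{z_j}^rP_l$ is bounded for every $r$. By downward induction on $i$, all the sequences $\partial_{z_j}P_i$ are bounded. Hence $\partial_{z_j}P$ is bounded, and so is $\dist(z_j,L_P)$. This proves the claim.

Now let $\dist(z_j,L_P)\to\infty$. Along a subsequence, $P(z_j+\cdot)/\|P(z_j+\cdot)\|$ tends to a nonzero nonnegative polynomial. Then $P(z_j+\cdot)\to+\infty$ almost everywhere, and $(b)$ follows by dominated convergence.

$(c)$ Suppose that a sublevel set of $P$ contains a ray with direction $e$. By convexity, $t\mapsto P(x+te)$ is nonincreasing for every $x$. A nonincreasing polynomial which is bounded from below is constant, so $e\in L_P$. Therefore the restriction of $P$ to $L_P^\perp$ has compact sublevel sets. It follows that $P$ attains its minimum and that $P\ge c\dist(\cdot,L_P)-C$ with $c>0$. Since $P$ is invariant under translations in $L_P$, we get $k(P)=\dim L_P$.
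\end{proof}

\section{Free energy}

In this section we construct the solutions. Fix a nonconstant polynomial $P$ which is bounded from below, and let $\alpha_*(P)<\alpha<2$. Put $a=\lam\alpha/2$. Choose $k>k(P)$ and $\eps>0$ such that
\begin{equation}\label{par}
\max\{k,\,2k-\mu\}<2(a-\eps),\qquad 2(a+\eps)<2n-\mu.
\end{equation}
We define
\[
w(x)=|x|^{-a}e^{\eps|\ln|x||},\qquad d\Pi=\frac{dm(x)\,dm(y)}{|x-y|^{\mu}},
\]
and, for $z\in\R^n$,
\[
M(z)=\int w(x-z)w(y-z)\,d\Pi,\qquad d\Gamma_z=\frac{w(x-z)w(y-z)}{M(z)}\,d\Pi.
\]

\begin{pro}\label{pM}
The function $M$ is positive, bounded and continuous, and $M(z)\to0$ as $\dist(z,L_P)\to\infty$. The probability measures $\Gamma_z$ depend continuously on $z$ in the weak topology.
\end{pro}

\begin{proof}
Put $dm_z=e^{-\lam P(z+x)}dx$. Then
\begin{equation}\label{Mz}
M(z)=\iint\frac{w(x)w(y)}{|x-y|^\mu}\,dm_z(x)dm_z(y).
\end{equation}
Uniformly in $z$, we have $dm_z\le C\,dx$, and $m_z(B)\le CR^k$ for every ball $B$ of radius $R\ge1$. The kernel in \eqref{Mz} belongs to $L^1_{loc}(\R^{2n})$ by the second inequality in \eqref{par}.

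We now estimate the tail. Let $b=a-\eps$, $R\ge1$ and $R\le|x|\le2R$. We treat the regions $|y|\le|x|/2$ and $|x|/2<|y|\le|x|$ separately, and sum over dyadic shells centered at $0$ and at $x$ respectively. This gives
\[
\int_{|y|\le|x|}\frac{w(y)}{|x-y|^\mu}\,dm_z(y)\le C\big(R^{-\mu+(k-b)_+}+R^{-b+(k-\mu)_+}\big)\ln(2R).
\]
By symmetry, the set $\{R\le\max(|x|,|y|)\le2R\}$ contributes to \eqref{Mz} at most
\[
C\big(R^{k-b-\mu+(k-b)_+}+R^{k-2b+(k-\mu)_+}\big)\ln(2R).
\]
Both exponents are negative by the first inequality in \eqref{par}. Hence the contribution of the complement of $B_R\times B_R$ tends to $0$ as $R\to\infty$, uniformly in $z$. All the assertions now follow from dominated convergence on $B_R\times B_R$ and Lemma \ref{poly}$(b)$.
\end{proof}

Let $H(\pi|\Gamma)=\int\ln\frac{d\pi}{d\Gamma}\,d\pi$ be the relative entropy of two probability measures, with the value $+\infty$ unless $\pi\ll\Gamma$. It is nonnegative, it vanishes only if $\pi=\Gamma$, and it is jointly lower semicontinuous under weak convergence \cite[Section 1.4]{DE}.

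Let $\mathcal M$ be the set of probability measures on $\R^n\times\R^n$ which are invariant under $(x,y)\mapsto(y,x)$. For $\pi\in\mathcal M$ with marginal $\nu$, we define
\begin{equation}\label{F}
F(\pi)=\int H(\pi|\Gamma_z)\,d\nu(z)-\int\ln M\,d\nu+2\eps\iint\big|\ln|x-z|\big|\,d\nu(x)d\nu(z).
\end{equation}
Each of the three terms is bounded from below. It follows that $F(\pi)<\infty$ if and only if the last two integrals are finite and $d\pi=h\,d\Pi$ with $\ln h\in L^1(\pi)$. In that case $\int\ln(1+|x|)\,d\nu<\infty$. Moreover, the terms with $M$ and $\eps$ cancel, and
\begin{equation}\label{F2}
F(\pi)=\int h\ln h\,d\Pi+2a\iint\ln|x-z|\,d\nu(x)d\nu(z).
\end{equation}
We call $\pi\in\mathcal M$ a \emph{test measure} if its density $h$ is bounded and has compact support. The marginal of a test measure has a bounded density, so $F$ is finite on test measures.

\begin{pro}\label{pmin}
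The functional $F$ attains its minimum on $\mathcal M$.
\end{pro}

\begin{proof}
Let $\pi_j$ be a minimizing sequence, with marginals $\nu_j$. By \eqref{F}, there are points $z_j$ such that
\begin{equation}\label{zj}
-\ln M(z_j)+2\eps\int\big|\ln|x-z_j|\big|\,d\nu_j(x)\le C.
\end{equation}
By Proposition \ref{pM}, $\dist(z_j,L_P)$ is bounded. Since $F$ is invariant under translations in $L_P$, we may assume that $z_j$ is bounded. Then \eqref{zj} gives $\int\ln(1+|x|)\,d\nu_j\le C$. So the sequence $\pi_j$ is tight, and a subsequence converges weakly to some $\pi\in\mathcal M$.

The last two terms of \eqref{F} are lower semicontinuous, since their integrands are lower semicontinuous and bounded from below. The first term is the relative entropy of $\nu\otimes\pi$ with respect to $d\nu(z)\,d\Gamma_z(x,y)$ on $\R^{3n}$. Both of these measures depend continuously on $\pi$, by Proposition \ref{pM}. Hence $F(\pi)\le\liminf F(\pi_j)$.
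\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The conditions on the polynomial are necessary by Theorem \ref{t1}, and constants are realized by \eqref{sph}. Let $P$ be nonconstant. Lemma \ref{poly}$(a)$ gives $k(P)\le n-1$, and hence $\alpha_*(P)<2$.

Fix $\alpha\in(\alpha_*(P),2)$, and let $d\pi=h\,d\Pi$ be a minimizer of $F$, with marginal $\nu$. Put
\[
\ell(x)=\int\ln|x-z|\,d\nu(z),\qquad G(x,y)=e^{-2a\ell(x)-2a\ell(y)}.
\]
The function $\ell$ differs from $-\cL\nu$ by a constant, so $0<G<\infty$ almost everywhere.

Let $d\pi'=h'd\Pi$ be a test measure. Then $F$ is finite at $(1-t)\pi+t\pi'$ for $0\le t\le1$. We use \eqref{F2}, the convexity of $s\ln s$ and the minimality of $\pi$, and we let $t\to0$. The result is
\[
\int\ln\frac hG\,d\pi\le\int\ln\frac{h'}G\,d\pi'.
\]
Choose $h'=Z_j^{-1}G\chi_{E_j}$, where $E_j=\{|x|\le j,\ |y|\le j,\ G\le j\}$ and $Z_j=\int_{E_j}G\,d\Pi$. Then the right-hand side equals $-\ln Z_j$. The left-hand side is finite, so $Z:=\int G\,d\Pi<\infty$ and
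\[
H(\pi|Z^{-1}G\,\Pi)=\int\ln\frac hG\,d\pi+\ln Z\le0.
\]
Therefore $h=G/Z$.

Define $u=-\alpha\ell-P+c$, where $e^{2\lam c}Z=\alpha\beta_n$. Since $2a=\lam\alpha$, we have
\[
\frac{e^{\lam u(x)}e^{\lam u(y)}}{|x-y|^\mu}\,dxdy=\alpha\beta_n\,d\pi.
\]
Taking marginals, we obtain \eqref{ie}, with $P$ changed by a constant. Since $\lam\alpha>k(P)$, Lemma \ref{reg} shows that $u$ is the required solution.
\end{proof}

\begin{rem}\label{r3}
Let $n\ge5$ and $0<\alpha<2$. For $R\ge1$, take
\[
P=R^{-2}(x_1^2-R^2)^2+x_2^2+\dots+x_n^2\ge\dist(x,\{\pm Re_1\})^2.
\]
The proof of Proposition \ref{pM} shows, uniformly in $R$, that $M$ is bounded and that $M(z)\to0$ as $\dist(z,\{\pm Re_1\})\to\infty$. A test measure supported near $(Re_1,Re_1)$ gives $\min F\le C$. As in \eqref{zj}, a minimizer then has at least $3/4$ of its mass within a bounded distance of one of the points $\pm Re_1$. So for large $R$, the corresponding solution and its reflection in $\{x_1=0\}$ are distinct solutions with the same $P$ and $\alpha$.
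\end{rem}

Large total curvatures are obtained by a fixed point argument.

\begin{pro}\label{plarge}
Let $n\ge5$ and $\alpha>0$. For all large $t$, there is a finite mass solution with polynomial part $P=t(|x|^2-1)^2$ and total curvature $\alpha$.
\end{pro}

\begin{proof}
Let $\mathcal S$ be the set of rotation invariant probability measures $\nu$ with $\int|\ln|y||\,d\nu\le1$. It is convex and weakly compact. Since $\ln|x|$ is subharmonic, the mean of $\ln|x-y|$ over $|y|=r$ is at least $\ln r$. Together with \eqref{low}, this gives
\[
-\ln(1+|x|)\le\cL\nu(x)\le1+\ln2\qquad\text{for }\nu\in\mathcal S.
\]
For fixed $x\ne0$, the spherical mean of the kernel of $\cL$ is a bounded continuous function of $|y|$. So $\cL\nu(x)$ depends continuously on $\nu\in\mathcal S$.

Put $v=\alpha\cL\nu-P$ and $\Phi(\nu)=f_v\,dx/\int f_v\,dx$. The map $\Phi$ is continuous on $\mathcal S$ by dominated convergence. For $t\ge1$ we have $f_v\le Ce^{-\lam P}$. Restricting both variables to the shell $||x|-1|\le t^{-1/2}$, we also get $\int f_v\,dx\ge c/t$. The constants do not depend on $t$ or $\nu$. Thus
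\[
\int\big|\ln|x|\big|\,d\Phi(\nu)\le\frac12+Ct\int_{\{|\ln|x||>\frac12\}}\big|\ln|x|\big|\,e^{-\lam t(|x|^2-1)^2}dx\le1
\]
for large $t$. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point in $\mathcal S$. Adding a suitable constant to $v$, we obtain \eqref{ie}. Since $k(P)=0$ and $\deg P=4\le n-1$, Lemma \ref{reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
$(a)$ Let $j=\dim L_P<n$. By Lemma \ref{poly}$(c)$ and Theorem \ref{t2}, it remains to show that every solution satisfies
\[
\max\{j,\,2j-\mu\}<\lam\alpha<2n-\mu.
\]
Let $x_0$ be a minimum point of $P$. Then $(x-x_0)\cdot\nabla P\ge P-P(x_0)>0$ almost everywhere. So \eqref{pohid} with $A=I$ gives $\lam\alpha+\mu<2n$.

If $j=0$, the lower bound is trivial. Otherwise, let $A$ be the projection onto $L_P$. The first term of \eqref{pohid} vanishes, and $q_A<1$ almost everywhere. Hence $\lam\alpha+\mu>2j$. Finally, $P$ is bounded on $\{\dist(x,L_P)\le1\}$, so \eqref{int} forces $\lam\alpha>j$.

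$(b)$ For $n\ge5$, this is Proposition \ref{plarge}. For $n=3,4$, the polynomial part is bounded from below and has degree at most $3$, so it is a convex polynomial of degree at most $2$. Hence $\alpha\le2$ by $(a)$ and Lemma \ref{poh}. Every $\alpha\in(0,2)$ is attained with $P=|x|^2$, and $\alpha=2$ is attained by \eqref{sph}.
\end{proof}

\section{Symmetrization}

In this section, $u$, $\tau$, $\omega$ and $V$ are as in Theorem \ref{t4}, and $|\omega|=\omega(\R^n)$. We denote by $\phi^*$ the symmetric decreasing rearrangement of a function $\phi\ge0$ whose superlevel sets have finite measure. We first recall the inequalities that we need.

\begin{lemma}\label{known} (see \cite{LL,BLL,Lieb})
Let $\phi,\psi\ge0$ have superlevel sets of finite measure.

$(a)$ If $\phi\in H^1(\R^n)$, then $\phi^*\in H^1(\R^n)$ and $\|\nabla\phi^*\|_2\le\|\nabla\phi\|_2$.

$(b)$ For every $y$, $\int\phi(x)|x-y|^{-2}dx\le\int\phi^*(x)|x|^{-2}dx$. If both sides are finite and equal, then $\phi=\phi^*(\cdot-y)$.

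$(c)$ The integral $\iiint\phi(x)|x-y|^{-2}\psi(y)|y-z|^{-\mu}\psi(z)\,dxdydz$ does not decrease when $\phi,\psi$ are replaced by $\phi^*,\psi^*$.

$(d)$ Let $D(\phi,\psi)=\iint\phi(x)\psi(y)|x-y|^{-\mu}dxdy$. Then $D(\psi,\psi)\le C_\mu\|\psi\|_{n/\lam}^2$ with a sharp constant $C_\mu$. For $\mu>0$, equality holds exactly for the multiples of $(|x-x_0|^2+\eps^2)^{-\lam}$. For $\mu=0$, we have $C_0=1$ and equality always holds.
\end{lemma}

The spherical solutions have $\alpha=2$ and give equality in $(d)$. Hence $C_\mu V_\mu^{2\lam/n}=2\beta_n$, and for every $v$ with $e^{nv}\in L^1(\R^n)$,
\begin{equation}\label{hls}
\frac1{2\beta_n}\int f_v\,dx\le\Big(\frac1{V_\mu}\int e^{nv}dx\Big)^{\frac{2\lam}n}.
\end{equation}

We define
\[
u^*=\frac1n\ln\,(e^{nu})^*,\qquad \tau_*=\beta_n^{-1}f_{u^*}dx+|\omega|\delta_0,\qquad U=\cL\tau_*.
\]
The measure $\tau_*$ is finite by \eqref{hls}. The functions $u^*$ and $U$ are radial, and we regard them also as functions of $r=|x|$.

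Let $\kappa(r,s)$ be the mean of $x\cdot(x-y)/|x-y|^2$ over $|x|=r$, $|y|=s$. It is $r$ times the radial derivative of a spherical mean of the subharmonic function $\ln|\cdot-y|$, so it is nonnegative. Exchanging $x$ and $y$, we see that
\begin{equation}\label{kap}
\kappa(r,s)+\kappa(s,r)=1,\qquad 0\le\kappa\le1.
\end{equation}
By \eqref{der},
\begin{equation}\label{U}
-rU'(r)=|\omega|+\frac1{\beta_n}\int\kappa(r,|y|)f_{u^*}(y)\,dy.
\end{equation}

The key step is the following comparison of gradients.

\begin{pro}\label{pcomp}
The function $u^*$ is locally absolutely continuous on $(0,\infty)$, and
\[
0\le-(u^*)'(r)\le-U'(r)\qquad\text{for almost every }r>0.
\]
\end{pro}

\begin{proof}
We first justify an integration by parts. Let $\sigma$ be a finite signed measure. By \eqref{der} and the Cauchy--Schwarz inequality, $|\nabla\cL\sigma|^2+|\Delta\cL\sigma|\le C|x|^{-2}*|\sigma|$. By Lemma \ref{known}$(b)$, this function is integrable on every set of finite measure. Hence
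\begin{equation}\label{ibp}
\int\nabla\cL\sigma\cdot\nabla\phi\,dx=(n-2)\int\phi\,\big(|x|^{-2}*\sigma\big)\,dx
\end{equation}
for every $\phi\in H^1\cap L^\infty$ which vanishes outside a set of finite measure. Indeed, for compactly supported $\phi$ this follows by mollification. In general, we multiply $\phi$ by a cutoff function $\eta(x/R)$, which produces an additional term of size $O(1/R)$.

For $s<t$, let $T(\xi)=\min\{(\xi-s)_+,\,t-s\}$. The set $\{u>s\}$ has finite measure, because $V<\infty$. So $T(u)$ is an admissible function in \eqref{ibp}. By Lemma \ref{known}$(a)$, so is $T(u^*)=T(u)^*$. In particular, $u^*$ is locally absolutely continuous on $(0,\infty)$.

Using \eqref{ibp}, \eqref{sub} and Lemma \ref{known}$(a)$--$(c)$, we obtain
\begin{equation}\label{chain}
\begin{aligned}
\int|\nabla T(u^*)|^2dx&\le\int|\nabla T(u)|^2dx=(n-2)\int T(u)\,\big(|x|^{-2}*\tau\big)\,dx\\
&\le(n-2)\int T(u)\,\big(|x|^{-2}*(\beta_n^{-1}f_u\,dx+\omega)\big)\,dx\\
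&\le(n-2)\int T(u^*)\,\big(|x|^{-2}*\tau_*\big)\,dx\\
&=\int\nabla T(u^*)\cdot\nabla U\,dx.
\end{aligned}
\end{equation}
Given $0<r_1<r_2$, take $s=u^*(r_2)$ and $t=u^*(r_1)$. Then \eqref{chain} gives
\[
\int_{r_1}^{r_2}(u^*)'\big((u^*)'-U'\big)r^{n-1}dr\le0,
\]
and this is also true if $s=t$. So the integrand is nonpositive almost everywhere. Since $(u^*)'\le0$ and $U'\le0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\psi=e^{\lam u^*}$ and $E=\int f_{u^*}dx=D(\psi,\psi)$, so that $0<E<\infty$. For $t>1$, put $\psi_t(x)=\psi(tx)$. By scaling,
\[
(1-t^{-2\lam})E=D(\psi-\psi_t,\,\psi+\psi_t).
\]
Proposition \ref{pcomp}, \eqref{kap} and \eqref{U} show that $r(u^*)'$ is bounded. Hence $0\le\psi-\psi_t\le C\psi\ln t$. We divide by $\ln t$ and let $t\to1$. By dominated convergence,
\[
E=\int\big(-r(u^*)'\big)f_{u^*}dx.
\]
We now use Proposition \ref{pcomp} and \eqref{U}, and then symmetrize by means of \eqref{kap}:
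\begin{equation}\label{last}
\begin{aligned}
E&\le\int(-rU')f_{u^*}dx\\
&=|\omega|E+\frac1{\beta_n}\iint\kappa(|x|,|y|)f_{u^*}(x)f_{u^*}(y)\,dxdy=|\omega|E+\frac{E^2}{2\beta_n}.
\end{aligned}
\end{equation}
Dividing by $E$ and applying \eqref{hls} to $u^*$, we arrive at
\[
1\le|\omega|+\frac E{2\beta_n}\le|\omega|+\Big(\frac V{V_\mu}\Big)^{\frac{2\lam}n}.
\]
This is \eqref{bol}.

Suppose that equality holds in \eqref{bol}. Then it holds in \eqref{last}, and so $(u^*)'=U'$ almost everywhere, since $f_{u^*}>0$. Therefore every inequality in \eqref{chain} is an equality, for all $s<t$. The kernel $|x|^{-2}$ is positive, and $T(u)\not\equiv0$ if $s$ is sufficiently negative. So the second inequality in \eqref{chain} forces equality in \eqref{sub}.

Assume that $\omega\ne0$. Equality in the third inequality of \eqref{chain} implies equality in Lemma \ref{known}$(b)$ for $\phi=T(u)$, for $\omega$-almost every $y$ and all rational $s<t$. Hence $u=u^*(\cdot-y)$ for $\omega$-almost every $y$. Since $u^*\to-\infty$ at infinity, only one point $y$ can have this property. So $\omega$ is a point mass and $u$ is radial about this point.

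Assume that $\omega=0$, so that $V=V_\mu$. Then \eqref{ie} holds with constant $P$. By Lemmas \ref{reg} and \ref{poh}, $u$ is smooth and $\int f_u\,dx=2\beta_n$. Thus $u$ gives equality in \eqref{hls}. If $\mu>0$, then $u$ is spherical by Lemma \ref{known}$(d)$. If $\mu=0$, then $u$ is, up to an additive constant, a smooth normal solution of \eqref{liou} with finite volume. All such solutions are spherical \cite{Xu}, see also \cite{Ma,Hy3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We may assume that $\operatorname{Vol}(g)<\infty$. Take $\mu=0$ and $v=u+c$, where $e^{2nc}\operatorname{Vol}(g)=(n-1)!\,K$. Then $f_v=(n-1)!\,Ke^{nu}$, and $v$ satisfies \eqref{sub} with
\[
d\tau=\beta_n^{-1}Q_ge^{nu}dx,\qquad d\omega=\beta_n^{-1}\big(Q_g-(n-1)!\,K\big)_+e^{nu}dx.
\]
For $\mu=0$, \eqref{hls} is an equality. Hence
\[
\Big(\frac1{V_0}\int e^{nv}dx\Big)^2=\frac1{2\beta_n}\int f_v\,dx=\frac{K\operatorname{Vol}(g)}{|S^n|},
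\]
and \eqref{bol} becomes \eqref{bolQ}.

If $Q_g\le(n-1)!$, we take $K=1$. Then $\omega=0$, so $\operatorname{Vol}(g)\ge|S^n|$. In the case of equality, $v$ is spherical by Theorem \ref{t4}, which means that $u=\ln\frac{2\eps}{|x-x_0|^2+\eps^2}$. Conversely, these metrics are round and have volume $|S^n|$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{Be} R. J. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics, \emph{Adv. Math.} 248 (2013), 1254--1297.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

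\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \emph{Comm. Math. Phys.}143 (1992), 501--525.

\bibitem{CC} S.-Y. A. Chang and W. Chen, A note on a class of higher order conformally covariant equations, \emph{Discrete Contin. Dyn. Syst.} 7 (2001), 275--281.

\bibitem{CK} S. Chanillo and M. Kiessling, Rotational symmetry of solutions of some nonlinear problems in statistical mechanics and in geometry, \emph{Comm. Math. Phys.} 160 (1994), 217--238.

\bibitem{CD} Wenjing Chen and S. Deng, Complete spectrum and sharp local stability for the critical exponential biharmonic Choquard equation in $\R^4$, arXiv:2608.01380.

\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

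\bibitem{Fa} M. M. Fall, Entire $s$-harmonic functions are affine, \emph{Proc. Amer. Math. Soc.} 144 (2016), 2587--2592.

\bibitem{GH} M. Ghosh and A. Hyder, Bol's type inequality for singular metrics and its application to prescribing $Q$-curvature problems, arXiv:2512.24828.

\bibitem{Gl} M. Gluck, Classification of solutions to an elliptic equation on $\R^2$ with nonlocal nonlinearity, \emph{Discrete Contin. Dyn. Syst.} 45 (2025), 4262--4299.

\bibitem{GP} Y. Guo and S. Peng, Asymptotic behavior and classification of solutions to Hartree type equations with exponential nonlinearity, \emph{J. Geom. Anal.} 34 (2024).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{HN} G. Huang and Y. Niu, Classification of solutions of higher order critical Choquard equation, arXiv preprint, October 2023.

\bibitem{HYZ} X. Huang, D. Ye and F. Zhou, Normal conformal metrics with prescribed $Q$-curvature in $\R^{2n}$, preprint.

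\bibitem{Hy1} A. Hyder, Existence of entire solutions to a fractional Liouville equation in $\R^n$, \emph{Rend. Lincei Mat. Appl.} 27 (2016), 1--14.

\bibitem{Hy2} A. Hyder, Conformally Euclidean metrics on $\R^n$ with arbitrary total $Q$-curvature, \emph{Anal. PDE} 10 (2017), 635--652.

\bibitem{Hy3} A. Hyder, Structure of conformal metrics on $\R^n$ with constant $Q$-curvature, \emph{Differential Integral Equations} 32 (2019), 423--454.

\bibitem{HMM} A. Hyder, G. Mancini and L. Martinazzi, Local and nonlocal singular Liouville equations in Euclidean spaces, arXiv:1808.03624.

\bibitem{HM} A. Hyder and L. Martinazzi, Conformal metrics on $\R^{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 283--299.

\bibitem{JMMX} T. Jin, A. Maalaoui, L. Martinazzi and J. Xiong, Existence and asymptotics for solutions of a non-local $Q$-curvature equation in dimension three, \emph{Calc. Var. Partial Differential Equations} 52 (2015), 469--488.

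\bibitem{Ki} M. Kiessling, Statistical mechanics approach to some problems in conformal geometry, \emph{Physica A} 279 (2000), 353--368.

\bibitem{LW} M. Li and J. Wei, Higher order Bol's inequality and its applications, arXiv preprint, 2023.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\R^n$, \emph{Comment. Math. Helv.} 73 (1998), 206--231.

\bibitem{Lio} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, \emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{Ma} L. Martinazzi, Classification of solutions to the higher order Liouville's equation on $\R^{2m}$, \emph{Math. Z.} 263 (2009), 307--329.

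\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\bibitem{WX} J. Wei and X. Xu, Classification of solutions of higher order conformally invariant equations, \emph{Math. Ann.} 313 (1999), 207--228.

\bibitem{WY} J. Wei and D. Ye, Nonradial solutions for a conformally invariant fourth order equation in $\R^4$, \emph{Calc. Var. Partial Differential Equations} 32 (2008), 373--386.

\bibitem{Xu} X. Xu, Uniqueness and non-existence theorems for conformally invariant equations, \emph{J. Funct. Anal.} 222 (2005), 1--28.

\end{thebibliography}

\end{document}
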